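\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\rn{\mathbb R^n}
\def\vp{\varphi}
\def\ep{\varepsilon}
\def\loc{{\rm loc}}
\def\E{\mathcal E}
\DeclareMathOperator{\Int}{Int}

\title{Quasiconformally invariant Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rearrangement-invariant spaces $X$ whose Sobolev space $W^1X$ is locally preserved by every quasiconformal change of variables in $\rn$ are determined. They are precisely the interpolation spaces between two Zygmund spaces $L^n(\log L)^{\pm\alpha}$, and one radial stretching, together with its inverse, suffices to detect them. The same problem is solved for $q$-quasiconformal mappings, where the answer consists of the interpolation spaces between $L^1$ and $L^q$ if $q<n$, and between $L^q$ and $L^\infty$ if $q>n$. Explicit criteria for Orlicz-Sobolev spaces and extremal properties of the grand and small Lebesgue spaces are deduced.
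\end{abstract}
\maketitle

\section{Introduction}

Let $\vp:\Omega\to\Omega'$ be a homeomorphism between domains in $\rn$, with $n\geq2$. It induces the composition operator
$$T_\vp u=u\circ\vp,$$
which takes functions on $\Omega'$ to functions on $\Omega$.

A basic question in geometric function theory asks which function spaces are preserved by $T_\vp$ whenever $\vp$ is quasiconformal. Besides $W^{1,n}$, this is known for $BMO$ \cite{Re} and for a family of Triebel-Lizorkin spaces \cite{KYZ}. The $Q$-spaces are studied in \cite{KXZZ}.

For ordinary Sobolev spaces the picture is classical \cite{VG, Uk, GGR}. If $1\leq q<\infty$, then
\begin{equation}\label{classical}
T_\vp:W^{1,q}_\loc(\Omega')\to W^{1,q}_\loc(\Omega)
\end{equation}
if and only if $\vp$ is locally $q$-quasiconformal. This means that $\vp\in W^{1,1}_\loc(\Omega,\rn)$ and that, on each compact subset of $\Omega$,
\begin{equation}\label{qqc}
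|D\vp|^q\leq K|J_\vp|\quad\text{a.e.}
\end{equation}
for some constant $K$. Quasiconformal mappings correspond to $q=n$.

The subject of this paper is the property
\begin{equation}\label{main}
T_\vp:W^1X_\loc(\Omega')\to W^1X_\loc(\Omega),
\end{equation}
where gradients are measured in an arbitrary rearrangement-invariant space $X$. We find all spaces $X$ such that \eqref{main} holds for every $q$-quasiconformal mapping. If $\Int$ denotes the class of interpolation spaces of a couple, the necessary and sufficient condition is
\begin{equation}\label{answer}
\begin{cases}
X\in\Int(L^1,L^q)&\text{if $1\leq q<n$,}\\
X\in\Int\big(L^n(\log L)^{\alpha},L^n(\log L)^{-\alpha}\big)\ \text{ for some $\alpha>0$}&\text{if $q=n$,}\\
X\in\Int(L^q,L^\infty)&\text{if $n<q<\infty$.}
\end{cases}
\end{equation}
The quasiconformal case is Theorem \ref{thm:n}, which also gives a formula for all invariant norms. Theorem \ref{thm:q} covers the other exponents. Theorems \ref{thm:n} and \ref{thm:exact} then identify the spaces $X$ for which the classical equivalence survives in full, in the sense that \eqref{main} holds for the locally $q$-quasiconformal mappings and for no other homeomorphism.

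The outcome is elementary for Orlicz-Sobolev spaces. For instance, $W^{1,A}$ is quasiconformally invariant if and only if $A(t)/t^n$ changes by at most a fixed factor on the intervals $[s,s^2]$ with $s$ large (Corollary \ref{cor:orlicz-n}). Furthermore, the grand Sobolev space of Iwaniec and Sbordone \cite{IS} turns out to be the smallest invariant space containing $\log|x|$, and there is a largest invariant space consisting of continuous functions (Corollary \ref{cor:extremal}).

The closest earlier results are due to Hencl, Kleprl\'ik and Mal\'y. In \cite{HK} it is proved that $q$-quasiconformal mappings fulfill \eqref{main} for $X=L^q(\log L)^\beta$ if $q\geq n$ and $\beta\geq0$, or if $1<q\leq n$ and $\beta\leq0$, and that $q$-quasiconformality is necessary. Kleprl\'ik \cite{Kl} extended the necessity to spaces $X$ that scale like $L^q$, and obtained partial results on sufficiency. Scaling alone does not give sufficiency: by \cite{HKM}, only locally bi-Lipschitz mappings are admissible when $X$ is a Lorentz space $L^{n,r}$ with $r\neq n$. A special class of Young functions is treated in \cite{Me}. To our knowledge, the invariant spaces had not been characterized, even in the Orlicz class.

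The main point is the necessity of \eqref{answer}. A few changes of variables have to control all linear operators on a couple. When $q=n$, we show that a radial stretching can flatten a function on each interval $(2^{-2^{j+1}},2^{-2^j})$ at once, provided that its level sets are first moved to suitable distances from the origin. When $q\neq n$, we combine a radial map with a volume-preserving twist, and pack the resulting blocks into a cube. This produces one mapping that concentrates, or spreads, the level sets of a given function by arbitrarily prescribed factors. Its effect is then compared with majorization, along lines familiar from the description of interpolation spaces between Lebesgue spaces in \cite{LS, CN, Ca, CSZ}.

Section \ref{sec:back} fixes the notation and lists the classical facts in use. The results for $q=n$ and for $q\neq n$ are stated, with examples, in Sections \ref{sec:n} and \ref{sec:q}. Section \ref{sec:tech} contains the lemmas, from which the theorems are derived in Section \ref{sec:proofs}.

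\section{Background}\label{sec:back}

We write $\lesssim$ and $\approx$ for one-sided and two-sided inequalities up to multiplicative constants independent of the functions and indices involved. Unless another source is given, the material on function spaces can be found in \cite[Chapters 1--3]{BS}.

\subsection{Rearrangement-invariant spaces and interpolation}

An \emph{r.i.\ space} is a rearrangement-invariant Banach function space $X$ on $(0,1)$. As in \cite{BS}, the Fatou property is part of the definition, and $\|f\|_X=\infty$ if $f\notin X$. Functions on $(0,1)$ are continued by $0$, and $f^*$ is the decreasing rearrangement of $f$. If $G\subset\rn$ and $0<|G|<\infty$, we set $\|g\|_{X(G)}=\|g^*(|G|\,\cdot)\|_X$. One has $L^\infty\subset X\subset L^1$, and
\begin{equation}\label{hlp}
\int_0^th^*\leq\int_0^tg^*\ \text{ for all $t$}\quad\text{implies}\quad\|h\|_X\leq\|g\|_X.
\end{equation}
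The fundamental function $\Lambda_X(m)=\|\chi_{(0,m)}\|_X$ tends to $0$ as $m\to0$, unless $X=L^\infty$.

Let $\omega_X(t)$ be the norm on $X$ of the dilation $f\mapsto f(\cdot/t)\chi_{(0,1)}$. Then $\omega_X(t)\leq\max\{1,t\}$, and
\begin{equation}\label{dist}
|\{|h|>\lambda\}|\leq t\,|\{|g|>\lambda\}|\ \text{ for all $\lambda>0$}\quad\text{implies}\quad\|h\|_X\leq\omega_X(t)\|g\|_X.
\end{equation}
The Boyd exponents $1\leq p_X\leq q_X\leq\infty$ are given by
$$\frac1{p_X}=\lim_{t\to\infty}\frac{\log\omega_X(t)}{\log t},\qquad\frac1{q_X}=\lim_{t\to0}\frac{\log\omega_X(t)}{\log t}.$$
Since $\omega_X$ is submultiplicative,
\begin{equation}\label{boyd}
\omega_X(t)\geq t^{1/q}\quad\text{for all $t>0$, if $p_X\leq q\leq q_X$.}
\end{equation}

The notation $X\in\Int(X_0,X_1)$ means that $X_0\cap X_1\subset X\subset X_0+X_1$, and that every linear operator $T$ bounded on $X_0$ and on $X_1$ is bounded on $X$. In this case $\|T\|_{X\to X}\lesssim\max_i\|T\|_{X_i\to X_i}$. We need two consequences of Holmstedt's formulas for the $K$-functional \cite{Ho}. Let $1<q<\infty$ and $h=Tg$. If $T$ is bounded on $L^q$ and on $L^\infty$, then
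\begin{equation}\label{K1}
\int_0^s(h^*)^q\leq C\int_0^s(g^*)^q\quad\text{for $s\in(0,1)$.}
\end{equation}
If $T$ is bounded on $L^1$ and on $L^q$, then
\begin{equation}\label{K2}
\int_0^sh^*+s^{1-\frac1q}\|h^*\|_{L^q(s,1)}\leq C\Big(\int_0^sg^*+s^{1-\frac1q}\|g^*\|_{L^q(s,1)}\Big)\quad\text{for $s\in(0,1)$.}
\end{equation}

A Young function is a convex function $A:[0,\infty)\to[0,\infty)$ with $A(0)=0$ and $A\not\equiv0$. The Orlicz space $L^A$ carries the Luxemburg norm, so that
\begin{equation}\label{fund}
\Lambda_{L^A}\big(1/A(t)\big)=1/t\quad\text{if $A(t)\geq1$.}
\end{equation}
For $\beta\in\R$, we denote by $Z_\beta=L^n(\log L)^\beta$ the Orlicz space with $A(t)\approx t^n(\log t)^\beta$ near infinity. Its norm satisfies
\begin{equation}\label{zyg}
\|f\|_{Z_\beta}^n\approx\int_0^1f^*(s)^n\log^\beta(e/s)\,ds.
\end{equation}

A \emph{shift-invariant sequence space} is a Banach function space $\E$ over $\{0,1,2,\dots\}$, with counting measure, on which both shifts
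$$\tau_+c=(0,c_0,c_1,\dots),\qquad\tau_-c=(c_1,c_2,\dots)$$
are bounded.

\subsection{Sobolev spaces and $q$-quasiconformal mappings}

Throughout, $n\geq 2$, $G$ stands for a nonempty open set with $G\Subset\Omega$, and $G'=\vp(G)$. The space $W^1X_\loc(\Omega)$ consists of the functions $u\in W^{1,1}_\loc(\Omega)$ such that $|\nabla u|\in X(G)$ for every $G$. We write $W^{1,A}$ for $W^1L^A$.

We say that $\vp$ \emph{preserves} $W^1X$ if $u\circ\vp\in W^1X_\loc(\Omega)$ for every continuous $u\in W^1X_\loc(\Omega')$. This is the meaning of \eqref{classical} and \eqref{main}. No norm estimate is assumed, but one always follows; see Remark \ref{rem:chain}, which also deals with discontinuous $u$. The space $X=L^\infty$ is left aside, since $W^{1,\infty}$ is preserved exactly by the locally Lipschitz homeomorphisms.

A homeomorphism $\vp\in W^{1,1}_\loc(\Omega,\rn)$ is \emph{$q$-quasiconformal} if \eqref{qqc} holds in $\Omega$ with a single constant $K$. Here $|D\vp|$ is the operator norm. If $q\neq n$ and $\lambda=K^{1/(q-n)}$, the inequality $|J_\vp|\leq|D\vp|^n$ shows that, a.e.,
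\begin{equation}\label{oneside}
|D\vp|\in\{0\}\cup[\lambda,\infty)\quad\text{if $q<n$},\qquad|D\vp|\leq\lambda\quad\text{if $q>n$.}
\end{equation}
By the area formula \cite{Ha}, every homeomorphism $\vp\in W^{1,1}_\loc(\Omega,\rn)$ admits a Borel set $\Omega_0$ of full measure in $\Omega$ such that
\begin{equation}\label{area}
\int_Hg(\vp)|J_\vp|\,dx=\int_{\vp(H\cap\Omega_0)}g\,dy\leq\int_{\vp(H)}g\,dy
\end{equation}
for all Borel sets $H\subset\Omega$ and Borel functions $g\geq0$.

If $\vp$ is quasiconformal, then so is $\vp^{-1}$, both preserve null sets, and $J_\vp\neq0$ a.e.\ \cite{Va}. Gehring's higher integrability theorem \cite{Ge}, applied to $\vp$ and to $\vp^{-1}$, provides $\delta>0$ such that
\begin{equation}\label{gehring}
|D\vp|^{n+\delta}+|D\vp|^{-\delta}\in L^1_\loc(\Omega).
\end{equation}
For the second term, note that $\int_G|J_\vp|^{-\delta/n}dx=\int_{G'}|J_{\vp^{-1}}|^{1+\delta/n}dy$.

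\section{Invariance under quasiconformal mappings}\label{sec:n}

For $\gamma>0$, let $\varrho_\gamma(x)=|x|^{\gamma-1}x$. This radial stretching is a quasiconformal mapping of $\rn$, with inverse $\varrho_{1/\gamma}$. To a function $f$ on $(0,1)$ we attach the sequence $a(f)$ given by
\begin{equation}\label{blocks}
a_j(f)=\|f^*\|_{L^n(I_j)},\qquad I_j=(t_{j+1},t_j),\qquad t_j=2^{-2^j},\qquad j\geq0.
\end{equation}

\begin{theo}\label{thm:n}
Let $X\neq L^\infty$ be an r.i.\ space. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item Every quasiconformal mapping between domains in $\rn$ preserves $W^1X$.
\item There exists $\gamma>1$ such that $\varrho_\gamma$ and $\varrho_{1/\gamma}$ preserve $W^1X$.
\item There exists a shift-invariant sequence space $\E$ such that $\|f\|_X\approx\|a(f)\|_\E$ for all measurable $f$.
\item $X\in\Int(Z_\alpha,Z_{-\alpha})$ for some $\alpha>0$.
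\item A homeomorphism preserves $W^1X$ if and only if it is locally quasiconformal.
\end{enumerate}
Moreover, every shift-invariant sequence space $\E$ occurs in (iii) for some r.i.\ space $X$.
\end{theo}

\begin{rem}
Both mappings are needed in (ii). Indeed, $\varrho_2$ preserves $W^{1,p}$ for every $p\geq n$, and $\varrho_{1/2}$ does so for every $p\leq n$.
\end{rem}

For Orlicz spaces, the condition can be read off the Young function.

\begin{coro}\label{cor:orlicz-n}
Let $A$ be a Young function. Every quasiconformal mapping preserves $W^{1,A}$ if and only if there exist $c,s_0>0$ such that
\begin{equation}\label{Acond}
\frac1c\,\frac{A(s)}{s^n}\leq\frac{A(t)}{t^n}\leq c\,\frac{A(s)}{s^n}\qquad\text{whenever $s_0\leq s\leq t\leq s^2$.}
\end{equation}
\end{coro}

Two Lorentz spaces have a special role at the exponent $n$. One has $\log|x|\in W^1X_\loc(\rn)$ if and only if $L^{n,\infty}\subset X$. All functions in $W^1X_\loc(\rn)$ have continuous representatives if and only if $X\subset L^{n,1}$ \cite{St, CP}. Neither space is invariant, and Theorem \ref{thm:n} yields their optimal invariant substitutes. These are the grand and small Lebesgue spaces $L^{n)}$ and $L^{(n}$, whose norms obey
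\begin{equation}\label{grand}
\|f\|_{L^{n)}}\approx\sup_{0<t<1}\frac{\|f^*\|_{L^n(t,1)}}{\log^{1/n}(e/t)},\qquad\|f\|_{L^{(n}}\approx\int_0^1\frac{\|f^*\|_{L^n(0,t)}}{\log^{1/n}(e/t)}\,\frac{dt}t,
\end{equation}
see \cite{FK}.

\begin{coro}\label{cor:extremal}
Among the r.i.\ spaces that satisfy the conditions of Theorem \ref{thm:n}, the smallest one containing $L^{n,\infty}$ is $L^{n)}$, and the largest one contained in $L^{n,1}$ is $L^{(n}$.
\end{coro}

\begin{ex}
Let $A(t)\approx t^n\ell(t)$ near infinity. Condition \eqref{Acond} holds for $\ell(t)=(\log t)^\beta$, which is the case treated in \cite{HK}. It also holds whenever $\log\ell(t)$ is a Lipschitz function of $\log\log t$, as for
$$\ell(t)=(\log t)^{\sin\log\log\log t}.$$
It fails for $\ell(t)=\exp(\pm(\log t)^\beta)$ with $0<\beta<1$, and for
$$\ell(t)=(\log t)^{\sin\sqrt{\log t}}.$$
The last function is slowly varying, and the corresponding Orlicz space lies between the invariant spaces $Z_1$ and $Z_{-1}$. Thus invariance cannot be decided by scaling and size alone.
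\end{ex}

\section{Invariance under $q$-quasiconformal mappings}\label{sec:q}

When $q\neq n$, the class of $q$-quasiconformal mappings is not closed under inversion, and the answer becomes one-sided.

\begin{theo}\label{thm:q}
Let $1\leq q<\infty$, $q\neq n$, and let $X\neq L^\infty$ be an r.i.\ space. Every $q$-quasiconformal mapping between domains in $\rn$ preserves $W^1X$ if and only if
\begin{equation}\label{intq}
X\in\Int(L^1,L^q)\quad\text{in the case $q<n$},\qquad X\in\Int(L^q,L^\infty)\quad\text{in the case $q>n$.}
\end{equation}
\end{theo}

In contrast with Theorem \ref{thm:n}, a space as in \eqref{intq} may admit further changes of variables. The next result says exactly when it does not.

\begin{theo}\label{thm:exact}
Let $q$ and $X$ be as in Theorem \ref{thm:q}. The homeomorphisms preserving $W^1X$ coincide with the locally $q$-quasiconformal mappings if and only if \eqref{intq} holds and $p_X\leq q\leq q_X$.
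\end{theo}

\begin{coro}\label{cor:orlicz-q}
Let $1\leq q<\infty$, $q\neq n$, and let $A$ be a Young function. Every $q$-quasiconformal mapping preserves $W^{1,A}$ if and only if there exist $c,s_0>0$ such that, for $s_0\leq s\leq t$,
\begin{equation}\label{Acondq}
\frac{A(t)}{t^q}\leq c\,\frac{A(s)}{s^q}\quad\text{in the case $q<n$},\qquad\frac{A(s)}{s^q}\leq c\,\frac{A(t)}{t^q}\quad\text{in the case $q>n$.}
\end{equation}
\end{coro}

\begin{ex}
Let $q>1$, $q\neq n$, and $A(t)\approx t^q\ell(t)$ near infinity. If $\ell(t)=(\log t)^\beta$, then \eqref{Acondq} amounts to $\beta(q-n)\geq0$, the range appearing in \cite{HK}. If $\ell(t)=\exp(\beta\sqrt{\log t})$, it again amounts to $\beta(q-n)\geq0$. For $q=n$, the first factor is allowed for every $\beta$, and the second only for $\beta=0$.
\end{ex}

\section{Technical lemmas}\label{sec:tech}

\subsection{Arbitrary homeomorphisms}

For a homeomorphism $\vp\in W^{1,1}_\loc(\Omega,\rn)$ and a Borel function $g$, set
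$$S_\vp g=|D\vp|\,(g\circ\vp).$$
The first lemma replaces $T_\vp$ with $S_\vp$. Its ingredients are standard. They are rapidly oscillating test functions, and the theorems of Lusin and Vitali, which serve a similar purpose for outer composition operators in \cite{BC}.

\begin{lem}\label{lem:red}
Let $X\neq L^\infty$ be an r.i.\ space. A homeomorphism $\vp$ preserves $W^1X$ if and only if $\vp\in W^{1,1}_\loc(\Omega,\rn)$ and for every $G$ there exists $c$ such that
\begin{equation}\label{S}
\|S_\vp g\|_{X(G)}\leq c\,\|g\|_{X(G')}\quad\text{for all Borel functions $g\geq0$ on $G'$.}
\end{equation}
\end{lem}

\begin{proof}
Assume that $\vp$ preserves $W^1X$. Composing with the coordinate functions gives $\vp\in W^{1,1}_\loc$. Consider the Banach space of continuous functions $u\in W^{1,1}(\rn)$ supported in $\overline{G'}$ with $|\nabla u|\in X(\overline{G'})$. On this space, the closed graph theorem yields
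\begin{equation}\label{cg}
\|\nabla(u\circ\vp)\|_{X(G)}\lesssim\|u\|_{L^\infty}+\|\nabla u\|_{X(\overline{G'})}.
\end{equation}
Let $g\geq0$ be Lipschitz, with compact support in $G'$. Fix $i\in\{1,\dots,n\}$ and put
$$u_\ep(y)=\ep g(y)\sin(y_i/\ep),\qquad v_\ep(y)=\ep g(y)\cos(y_i/\ep).$$
By the product rule,
$$g(\vp)\nabla\vp_i=\cos(\vp_i/\ep)\,\nabla(u_\ep\circ\vp)-\sin(\vp_i/\ep)\,\nabla(v_\ep\circ\vp)\quad\text{a.e.}$$
Both $|\nabla u_\ep|$ and $|\nabla v_\ep|$ are at most $g+\ep|\nabla g|$. Apply \eqref{cg}, let $\ep\to0$ and sum over $i$ to obtain \eqref{S} for $g$. The Fatou property extends \eqref{S} to all lower semicontinuous $g\geq0$.

Now let $g$ be Borel, with $0\leq g\leq M$. Lusin's theorem gives a compact set $F\subset G'$, with $|G'\setminus F|$ as small as we wish, such that $g|_F$ is continuous. The function $g\chi_F+M\chi_{G'\setminus F}$ is lower semicontinuous and dominates $g$ everywhere. Hence
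$$\|S_\vp g\|_{X(G)}\leq c\|g\|_{X(G')}+cM\Lambda_X\big(|G'\setminus F|/|G'|\big).$$
The last term can be made arbitrarily small. Unbounded $g$ are reached by truncation.

Conversely, assume \eqref{S}. Then $\int_GS_\vp g\,dx\lesssim\|g\|_{X(G')}$. Therefore the image under $\vp$ of the measure $\chi_G|D\vp|\,dx$ is absolutely continuous, and its density $w$ belongs to the associate space of $X(G')$. Let $u\in W^1X_\loc(\Omega')$ be continuous, and let $u_k$ be its mollifications. Fix an open set $G''$ with $G'\Subset G''\Subset\Omega'$, and set $U=|\nabla u|\chi_{G''}$. For large $k$ we have $\int_0^t(|\nabla u_k|\chi_{G'})^*\leq\int_0^tU^*$ for all $t$. By the Hardy-Littlewood inequality and Hardy's lemma,
$$\int_Ew|\nabla u_k|\,dy\leq\int_0^{|E|}w^*U^*\,ds\quad\text{for measurable $E\subset G'$,}$$
and $w^*U^*$ is integrable by H\"older's inequality. Vitali's theorem now shows that
$$\int_G|D\vp|\,|\nabla u_k-\nabla u|(\vp)\,dx=\int_{G'}w|\nabla u_k-\nabla u|\,dy\to0.$$
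As $u_k\circ\vp\to u\circ\vp$ uniformly in $G$, it follows that $u\circ\vp\in W^{1,1}(G)$ and $\nabla(u\circ\vp)=D\vp^T\nabla u(\vp)$. By \eqref{S},
\begin{equation}\label{normest}
\|\nabla(u\circ\vp)\|_{X(G)}\leq c\,\|\nabla u\|_{X(G')},
\end{equation}
so that $\vp$ preserves $W^1X$.
\end{proof}

\begin{rem}\label{rem:chain}
The estimate \eqref{normest} is thus automatic. If $\vp^{-1}$ preserves null sets, as it does for quasiconformal $\vp$, then \eqref{normest} holds for discontinuous $u$ as well. In that case $u_k\circ\vp\to u\circ\vp$ a.e. Since the gradients converge in $L^1_\loc$, Poincar\'e's inequality turns this into convergence in $W^{1,1}_\loc$.
\end{rem}

We record two ways of checking \eqref{S}. First, $G$ and $G'$, with normalized measures, are isomorphic to $(0,1)$. Thus \eqref{S} passes from $X_0$ and $X_1$ to every $X\in\Int(X_0,X_1)$. Second, by \eqref{area} and convexity, \eqref{S} holds for $X=L^A$ if there exist $\lambda,C>0$ and $\eta\in L^1(G)$ such that
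\begin{equation}\label{pointwise}
A\big(t|D\vp(x)|/\lambda\big)\leq CA(t)|J_\vp(x)|+\eta(x)\quad\text{for a.e.\ $x\in G$ and all $t\geq0$.}
\end{equation}

The next lemma is a version of the necessity theorem of \cite{Kl}, with Boyd exponents in place of a scaling assumption.

\begin{lem}\label{lem:boyd}
Let $X\neq L^\infty$ be an r.i.\ space, and let $q<\infty$ satisfy $p_X\leq q\leq q_X$. If $\vp$ preserves $W^1X$, then $\vp$ is locally $q$-quasiconformal.
\end{lem}

\begin{proof}
Fix $G$, and set $c'=c\max\{1,|G|/|G'|\}$, with $c$ as in \eqref{S}. Suppose that $|D\vp|\geq w$ and $|J_\vp|\leq d$ on a Borel set $H\subset G\cap\Omega_0$ of positive measure, where $w,d>0$. It suffices to prove that $w\leq c'd^{1/q}$, since one can then let $w$ and $d$ range over the rationals.

Put $\delta=\min\{|H|/|G|,1/d\}$. Given $f\geq0$ vanishing outside $(0,\delta)$, choose a Borel function $v\geq0$, vanishing outside $H$, such that $v^*(|G|\,\cdot)=f^*$. Let $g=v\circ\vp^{-1}$. Then $S_\vp g\geq wv$, and $|\{g>\lambda\}|\leq d\,|\{v>\lambda\}|$ by \eqref{area}. From \eqref{S} and \eqref{dist} we get
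\begin{equation}\label{iter}
w\|f\|_X\leq c'\|f(\cdot/d)\|_X.
\end{equation}
Let $0\leq f_0\in X$ and $k\in\mathbb N$, and take $f(s)=f_0(d^ks/\delta)\chi_{(0,\delta)}(s)$. The functions $f(\cdot/d^i)$, for $0\leq i\leq k$, all vanish outside $(0,\delta)$. Hence \eqref{iter} can be applied $k$ times, and
$$\delta\,\|f_0(d^k\cdot)\chi_{(0,1)}\|_X\leq\|f\|_X\leq(c'/w)^k\|f(\cdot/d^k)\|_X\leq(c'/w)^k\|f_0\|_X.$$
By \eqref{boyd}, $\delta d^{-k/q}\leq\delta\,\omega_X(d^{-k})\leq(c'/w)^k$. Take $k$-th roots and let $k\to\infty$.
\end{proof}

\subsection{The case $q=n$}

\begin{lem}\label{lem:orlicz}
If a Young function $A$ satisfies \eqref{Acond} and $\vp$ is quasiconformal, then \eqref{S} holds for $X=L^A$. In particular, it holds for $X=Z_\beta$, for every $\beta\in\R$.
\end{lem}

\begin{proof}
As in the Zygmund case \cite{HK}, the argument rests on higher integrability. We may assume that $s_0\geq2$. Let $\ell(t)=A(t)/t^n$ and $\ep>0$. Iteration of \eqref{Acond} gives
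$$A(t)\lesssim1+t^{n+\ep}\quad\text{for $t\geq0$},\qquad\ell(s)\approx\ell(t)\quad\text{for $s_0\leq s\leq t\leq s^{1+1/\ep}$,}$$
with constants depending on $\ep$. Write $w=|D\vp|$ and $m=\max\{w,1/w\}$.

If $\min\{t,tw\}\geq s_0m^\ep$, then $\max\{t,tw\}=m\min\{t,tw\}\leq\min\{t,tw\}^{1+1/\ep}$. Therefore $A(tw)\lesssim A(t)w^n\lesssim A(t)|J_\vp|$. Otherwise $tw\leq s_0m^\ep\max\{1,w\}$, and
$$A(tw)\lesssim1+w^{(1+\ep)(n+\ep)}+w^{-\ep(n+\ep)}.$$
For small $\ep$, the right-hand side is integrable on $G$ by \eqref{gehring}. This proves \eqref{pointwise}.
\end{proof}

In the next two lemmas a number $\gamma\geq2$ is fixed, and $I_j$ and $a(f)$ are defined as in \eqref{blocks}, with $t_j=2^{-\gamma^j}$. Note that $t_0=1/2$, $t_{j+1}=t_j^\gamma$ and $t_j/2\leq|I_j|\leq t_j$.

\begin{lem}\label{lem:K}
Let $\E$ be a shift-invariant sequence space. Then $f\mapsto\|a(f)\|_\E$ is equivalent to the norm of an r.i.\ space, which belongs to $\Int(Z_\alpha,Z_{-\alpha})$ for all large $\alpha$.
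\end{lem}

\begin{proof}
Choose $\alpha>0$ such that $\theta=\gamma^{\alpha/n}$ exceeds the norms of $\tau_\pm$ on $\E$. Since $\log(e/s)\approx\gamma^j$ on $I_j$, equation \eqref{zyg} reads
\begin{equation}\label{zygd}
\|f\|_{Z_{\pm\alpha}}^n\approx\sum_{i\geq0}\theta^{\pm in}a_i(f)^n.
\end{equation}
Consider the r.i.\ norms
$$K_j(f)=\inf\big\{\theta^{-j}\|f_1\|_{Z_\alpha}+\theta^j\|f_2\|_{Z_{-\alpha}}:f=f_1+f_2\big\}.$$
We claim that
\begin{equation}\label{Kj}
a_j(f)\lesssim K_j(f)\lesssim\sum_{i\geq0}\theta^{-|i-j|}a_i(f).
\end{equation}
The first inequality follows from $f^*(s)\leq f_1^*(s/2)+f_2^*(s/2)$, from \eqref{zygd}, and from the boundedness of dilations. For the second, take $f_1=\operatorname{sign}(f)\min\{|f|,f^*(t_j)\}$ and $f_2=f-f_1$. If $i<j$, then $a_i(f_1)\leq a_i(f)$ and $a_i(f_2)=0$. If $i\geq j$, then $a_i(f_2)\leq a_i(f)$ and
$$a_i(f_1)^n\leq f^*(t_j)^nt_i\leq2a_j(f)^n\,t_i/t_j\leq2^{2-\gamma^{i-j}}a_j(f)^n.$$
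Inserting these bounds in \eqref{zygd} proves \eqref{Kj}.

The operator $\sum_{k\geq0}\theta^{-k}(\tau_+^k+\tau_-^k)$ is bounded on $\E$. Hence $\|a(f)\|_\E$ is equivalent to the r.i.\ norm $\|\{K_j(f)\}\|_\E$. The resulting space lies between $Z_\alpha$ and $Z_{-\alpha}$, because $K_j(f)\leq\theta^{-j}\|f\|_{Z_\alpha}$, $\{\theta^{-j}\}\in\E$ and $\|f\|_{Z_{-\alpha}}\lesssim K_0(f)$. Finally, an operator $T$ bounded on $Z_{\pm\alpha}$ satisfies $K_j(Tf)\lesssim K_j(f)$ uniformly in $j$.
\end{proof}

We come to the central step for $q=n$. Define
$$R_\gamma f(s)=(\gamma s^{\gamma-1})^{1/n}f(s^\gamma)\quad\text{for $s\in(0,1)$.}$$
Call a measurable function $f\geq0$ \emph{adapted} to a nonnegative sequence $c$ if $f=0$ on $(1/2,1)$ and, for every $j\geq0$,
\begin{equation}\label{adapted}
\frac{c_j^n}2\leq\int_{I_j}f^n\leq2c_j^n,\qquad\frac{c_j^n}{2t_j}\leq f^n\leq\frac{c_j^n}{t_{j+1}}\quad\text{on $I_j\cap\{f>0\}$.}
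\end{equation}

\begin{lem}\label{lem:flat}
Let $X$ be an r.i.\ space such that $\|R_\gamma f\|_X\approx\|f\|_X$ for all measurable $f$. Then
\begin{equation}\label{E}
\|c\|_\E=\Big\|\sum_{j\geq0}c_jt_j^{-1/n}\chi_{I_j}\Big\|_X
\end{equation}
defines a shift-invariant sequence space, and:
\begin{enumerate}[(i)]
\item $\|f\|_X\approx\|c\|_\E$ whenever $f$ is adapted to $c$;
\item $\|f\|_X\approx\|a(f)\|_\E$ for all measurable $f$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i). Let $f$ be adapted to $c$. On $I_j\cap\{f>0\}$ define $\sigma$ by
$$f(x)^n=\frac{c_j^n}{t_{j+1}}\,\sigma(x)^{\gamma-1}.$$
By \eqref{adapted}, $t_j^{\gamma-1}/2\leq\sigma^{\gamma-1}\leq1$. Since $\gamma\geq 2$, this gives $x/2<t_j/2\leq\sigma(x)\leq1$. Consequently, for each $k\geq0$, the disjoint sets
$$P_{jk}=\{x\in I_j:f(x)>0,\ 2^{-k-1}<\sigma(x)\leq2^{-k}\},\qquad j\geq0,$$
are contained in $(0,2^{1-k})$. There is thus room for disjoint intervals $P'_{jk}\subset(2^{-k-1},2^{-k})$ with $|P'_{jk}|=|P_{jk}|/4$. Put
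$$P'_j=\bigcup_kP'_{jk},\qquad F_j=\{s^\gamma:s\in P'_j\},\qquad h=\sum_jc_jt_{j+1}^{-1/n}\chi_{F_j}.$$
On $P'_{jk}$ we have $R_\gamma h(s)^n=\gamma s^{\gamma-1}c_j^n/t_{j+1}$. These values are comparable with those of $f^n$ on $P_{jk}$, with constants depending only on $\gamma$. By \eqref{dist} and the assumption,
$$\|f\|_X\approx\|R_\gamma h\|_X\approx\|h\|_X.$$
Moreover, a change of variables gives
$$\frac{c_j^n|F_j|}{t_{j+1}}=\int_{P'_j}(R_\gamma h)^n\approx\int_{I_j}f^n\approx c_j^n.$$
Hence $|F_j|\approx|I_{j+1}|$ whenever $c_j>0$. Another use of \eqref{dist} yields $\|h\|_X\approx\|\tau_+c\|_\E$, and so
\begin{equation}\label{shift}
\|f\|_X\approx\|\tau_+c\|_\E.
\end{equation}
The function in \eqref{E} is itself adapted to $c$. Therefore \eqref{shift} implies that $\|c\|_\E\approx\|\tau_+c\|_\E$, and then $\|\tau_-c\|_\E\approx\|\tau_+\tau_-c\|_\E\leq\|c\|_\E$. Thus $\E$ is shift-invariant, and (i) follows from \eqref{shift}.

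Part (ii). We may assume that $f=f^*$. Write $a=a(f)$, and let $c_j^n=a_j^n+2a_{j+1}^n$. On $I_j$ one has $f^n\leq a_{j+1}^n/|I_{j+1}|\leq c_j^n/t_{j+1}$. It follows that $\sum_j\max\{f,c_jt_j^{-1/n}\}\chi_{I_j}$ is adapted to $c$. By (i),
$$\|f\|_X\leq2\|f\chi_{(0,1/2)}\|_X\lesssim\|c\|_\E\lesssim\|a\|_\E.$$
For the reverse bound, let $a'_j=a_j$ if $f^n\leq a_j^n/t_{j+1}$ on $I_j$, and $a'_j=0$ otherwise. Set $a''=a-a'$. For each $j$ with $a'_j>0$, keep $f$ on the set $\{x\in I_j:f(x)^n\geq a_j^n/(2t_j)\}$, and replace $f$ by $0$ everywhere else. At most half of $\int_{I_j}f^n$ is lost for such $j$. The new function is therefore adapted to $a'$, and $\|a'\|_\E\lesssim\|f\|_X$. If $a''_j>0$, then $f\geq a_jt_{j+1}^{-1/n}$ on $I_{j+1}$, by monotonicity. Hence $\|a''\|_\E\approx\|\tau_+a''\|_\E\leq\|f\|_X$.
\end{proof}

\subsection{The case $q\neq n$}

In this subsection $1\leq q<\infty$ and $q\neq n$. A number $a$ is called \emph{admissible} if $a\geq1$ when $q<n$, and if $0<a\leq1$ when $q>n$. Let $Q=(0,1)^n$.

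\begin{lem}\label{lem:map}
There exists $\kappa=\kappa(n)>0$ with the following property. Let $a_i$ be countably many admissible numbers, and let $m_i>0$ satisfy $\sum_im_i\leq1$. Then there exist a $q$-quasiconformal mapping $\vp$ of $\rn$ onto itself, equal to the identity outside $Q$, and disjoint open sets $H_i\subset Q$, such that
\begin{gather}
|D\vp|\geq a_i/2\quad\text{and}\quad J_\vp=a_i^q\quad\text{in $H_i$,}\label{map1}\\
|\vp(H_i)|=a_i^q|H_i|,\qquad\kappa m_i\leq\max\{1,a_i^q\}|H_i|\leq m_i.\label{map2}
\end{gather}
\end{lem}

\begin{proof}
Fix an admissible $a$. We first build a bi-Lipschitz map $\psi_a$ of the closed unit ball $B$ onto itself, equal to the identity on $\partial B$. Set $b=a^{q/n}$ and $L=a/b$, so that $L\geq1$. Define
$$\rho(r)=\tfrac12(1+r^{n-q})\quad\text{if $q<n$},\qquad\rho(r)=(2r-1)^\beta,\ \ \beta=\frac{q-1}{q-n},\quad\text{if $q>n$.}$$
By the intermediate value theorem, the equation $\rho(r_0)=br_0$ has a solution $r_0\in(\frac1{2b},\frac1b]$ in the first case, and $r_0\in(\frac12,1]$ in the second. In both cases $\max\{r_0,br_0\}\geq1/2$.

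For $r_0\leq r=|x|\leq1$, let $\psi_a(x)=\rho(r)x/r$. There $|D\psi_a|=\max\{\rho',\rho/r\}$ and $J_{\psi_a}=\rho'(\rho/r)^{n-1}$. Thus
\begin{align*}
|D\psi_a|&\lesssim r^{-1},&J_{\psi_a}&\gtrsim r^{-q}&&\text{if $q<n$,}\\
|D\psi_a|&\lesssim(2r-1)^{\beta-1},&J_{\psi_a}&\gtrsim(2r-1)^{n\beta-1}&&\text{if $q>n$.}
\end{align*}
Since $q(\beta-1)=n\beta-1$, inequality \eqref{qqc} holds in this annulus with $K=K(n,q)$.

In the inner ball we use a twist. Write $x=(z,x')\in\mathbb C\times\R^{n-2}$, and let
$$\Theta(x)=\big(e^{{\rm i}L(1-|x|)}z,\,x'\big)\quad\text{for $x\in B$.}$$
Then $D\Theta=O\,(I-L\,v\otimes e)$, where $O$ is a rotation, $e=x/|x|$, and $v=({\rm i}z,0)$ is orthogonal to $e$. Hence $J_\Theta=1$ and $L|z|\leq|D\Theta|\leq1+L$. For $|x|\leq r_0$, let $\psi_a(x)=br_0\Theta(x/r_0)$. The two definitions match on $\{|x|=r_0\}$. In the inner ball $J_{\psi_a}=a^q$ and $|D\psi_a|\leq2a$, so \eqref{qqc} holds in all of $B$ with $K$ independent of $a$. On the set
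$$H=\{x:|x|<r_0,\ |z|>r_0/2\}$$
we have $|D\psi_a|\geq a/2$. Moreover, $\max\{|H|,|\psi_a(H)|\}\geq\kappa|B|$ with $\kappa=\kappa(n)$.

Now take disjoint open slabs $Q_i\subset Q$ with $|Q_i|=m_i$. Fill each $Q_i$, up to a null set, with disjoint closed balls. On each of these balls let $\vp$ be the translated and rescaled copy of $\psi_{a_i}$, and let $\vp$ be the identity elsewhere. Then $\vp$ is a bijection, and $\vp-{\rm id}$ is a series of Lipschitz maps supported in the balls. The series converges uniformly, because the radii tend to $0$. It converges in $W^{1,q}$, because $\int_B|D\psi_a|^q\leq K|B|$. Hence $\vp$ is a $q$-quasiconformal homeomorphism. Take for $H_i$ the union of the copies of $H$ lying in $Q_i$.
\end{proof}

Given two functions on $(0,1)$, we write $g\rightsquigarrow h$ if they are countable sums of the form
\begin{equation}\label{arrow}
g=\sum_ic_i\chi_{E_i},\qquad h=\sum_ia_ic_i\chi_{F_i},\qquad|E_i|=a_i^q|F_i|>0,
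\end{equation}
where $c_i\geq0$, the $a_i$ are admissible, the sets $E_i$ are disjoint, and so are the sets $F_i$.

\begin{lem}\label{lem:P}
Let $X\neq L^\infty$ be an r.i.\ space such that every $q$-quasiconformal mapping preserves $W^1X$. Then there exists $C$ such that
\begin{equation}\label{P}
\|h\|_X\leq C\|g\|_X\quad\text{whenever $g\rightsquigarrow h$.}
\end{equation}
\end{lem}

\begin{proof}
We first show that $g\in X$ and $g\rightsquigarrow h$ imply $h\in X$. Put $m_i=\max\{|E_i|,|F_i|\}=\max\{1,a_i^q\}|F_i|$. All the $a_i$ lie on the same side of $1$, so $\sum_im_i\leq1$. Let $\vp$ and $H_i$ be given by Lemma \ref{lem:map}. By \eqref{map2}, $|H_i|\geq\kappa|F_i|$ and $|\vp(H_i)|\leq|E_i|$. Thus $\tilde g=\sum_ic_i\chi_{\vp(H_i)}$ belongs to $X(Q)$. By Lemma \ref{lem:red}, so does $S_\vp\tilde g$, which is at least $\frac12\sum_ia_ic_i\chi_{H_i}$. By \eqref{dist}, $h\in X$.

If \eqref{P} failed, there would be pairs $g_k\rightsquigarrow h_k$ with $\|g_k\|_X\leq2^{-k}$ and $\|h_k\|_X\geq4^k$, for $k\geq 1$. Transplant the $k$-th pair affinely to $(2^{-k},2^{1-k})$, and sum over $k$. This gives $g\rightsquigarrow h$ with $\|g\|_X\leq1$ and $\|h\|_X\geq2^k$ for every $k$, a contradiction.
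\end{proof}

\begin{lem}\label{lem:maj}
Let $X$ be an r.i.\ space satisfying \eqref{P}. Then $\|h\|_X\lesssim\|g\|_X$ whenever, for all $t\in(0,1)$,
\begin{equation}\label{maj}
\int_t^1(h^*)^q\leq\int_t^1(g^*)^q\quad\text{in the case $q<n$},\qquad\int_0^t(h^*)^q\leq\int_0^t(g^*)^q\quad\text{in the case $q>n$.}
\end{equation}
\end{lem}

\begin{proof}
For $x\in[0,\infty)^N$, let $[x]$ be the function equal to $x_k^{1/q}$ on $U_k=(\frac{k-1}N,\frac kN)$. Let $P$ be a doubly stochastic matrix, and $y=Px$. We claim that
\begin{equation}\label{ds}
\|[x]\|_X\lesssim\|[y]\|_X\quad\text{if $q<n$},\qquad\|[y]\|_X\lesssim\|[x]\|_X\quad\text{if $q>n$,}
\end{equation}
uniformly in $N$ and $P$. Split $U_k$ into intervals $U_{ki}$ of length $P_{ki}/N$, and discard the empty ones. The function $f=\sum_{k,i}x_i^{1/q}\chi_{U_{ki}}$ is equimeasurable with $[x]$. If $y_k>0$, split $U_k$ a second time, into intervals $V_{ki}$ of length $P_{ki}x_i/(Ny_k)$. If $y_k=0$, then $f=0$ on $U_k$, and such $k$ are omitted below.

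Let $q<n$. Summing over the pairs $(k,i)$ with $x_i>y_k$, we have
$$\sum y_k^{1/q}\chi_{V_{ki}}\rightsquigarrow\sum x_i^{1/q}\chi_{U_{ki}},$$
with factors $a=(x_i/y_k)^{1/q}$. The left-hand side is at most $[y]$, and $f\leq[y]$ outside the support of the right-hand side. Hence $\|f\|_X\leq(1+C)\|[y]\|_X$.

Let $q>n$, and let $U'_{ki}$ be one half of $U_{ki}$. Summing over the pairs with $2x_i\geq y_k$, we have
$$\sum(2x_i)^{1/q}\chi_{U'_{ki}}\rightsquigarrow\sum y_k^{1/q}\chi_{V_{ki}},$$
with factors $a=(y_k/(2x_i))^{1/q}$. The omitted intervals $V_{ki}$ occupy at most half of $U_k$. By \eqref{dist}, $\|[y]\|_X\leq2^{1+1/q}C\|f\|_X$. This proves \eqref{ds}.

Recall the theorem of Hardy, Littlewood and P\'olya \cite{HLP}: if two nonincreasing vectors have the same sum, and the partial sums of the first do not exceed those of the second, then the first is the image of the second under a doubly stochastic matrix. For nonincreasing $x,y\in[0,\infty)^N$, we deduce that $\|[x]\|_X\lesssim\|[y]\|_X$ provided that, for every $k$,
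\begin{equation}\label{disc}
\sum_{i\geq k}x_i\leq\sum_{i\geq k}y_i\quad\text{in the case $q<n$},\qquad\sum_{i\leq k}x_i\leq\sum_{i\leq k}y_i\quad\text{in the case $q>n$.}
\end{equation}
Indeed, in the first case increase $x_1$ until the two sums agree. This gives $\tilde x\geq x$ with $y=P\tilde x$. In the second case decrease the entries of $y$, starting from the last, until the sums agree. This gives $\tilde y\leq y$ with $x=P\tilde y$. In both cases \eqref{ds} applies.

It remains to pass from vectors to functions. If $q<n$, take $x_i=h^*(\frac{i+1}N)^q$ and $y_i=g^*(\frac iN)^q$. Then \eqref{maj} with $t=k/N$ implies \eqref{disc}. Moreover $[y]\leq g^*$, and $[x]\to h^*$ a.e.\ as $N\to\infty$. The Fatou property gives the conclusion.

If $q>n$, let $N$ run through the powers of $2$, and let $g_N$ and $h_N$ be equal to $g^*(k/N)$ and $h^*(k/N)$ on $U_k$. These functions increase a.e.\ to $g^*$ and $h^*$. Fix $N$. By monotone convergence and \eqref{maj}, for all large $M$ the inequality $\int_0^th_N^q\leq2\int_0^tg_M^q$ holds at the points $t=k/N$. It then holds for all $t$, since its left side is affine between these points and its right side is concave. By the discrete case, $\|h_N\|_X\lesssim\|g_M\|_X\leq\|g\|_X$. Let $N\to\infty$.
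\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The case $q=n$}

\begin{proof}[Proof of Theorem \ref{thm:n}]
The implications (v)$\Rightarrow$(i)$\Rightarrow$(ii) are trivial. Lemma \ref{lem:K}, with $\gamma=2$, gives (iii)$\Rightarrow$(iv) and the last assertion of the theorem. The implication (iv)$\Rightarrow$(i) follows from Lemma \ref{lem:orlicz}, interpolation, and Lemma \ref{lem:red}.

Assume (ii). Apply \eqref{S} to $\varrho_\gamma$, with $G=G'$ equal to the unit ball and $g(y)=f(|y|^n)$, where $f\geq 0$. Then $\|g\|_{X(G')}=\|f\|_X$, and $S_{\varrho_\gamma}g(x)$ is a constant multiple of $R_\gamma f(|x|^n)$. Hence $R_\gamma$ is bounded on $X$, and likewise $R_{1/\gamma}$. Since $R_\gamma R_{\gamma'}=R_{\gamma\gamma'}$, we obtain $\|R_{\gamma^k}f\|_X\approx\|f\|_X$ for each fixed $k\in\mathbb N$. Choose $k$ with $\gamma^k\geq2$. Lemmas \ref{lem:flat} and \ref{lem:K}, with $\gamma^k$ in place of $\gamma$, prove (iv).

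If (i) holds, the same argument applies with $\gamma=2$ and $k=1$, and Lemma \ref{lem:flat} gives (iii). Thus (i)--(iv) are equivalent.

Finally, assume (iv). By \eqref{zyg}, $\omega_{Z_{\pm\alpha}}(t)\lesssim t^{1/n}(1+|\log t|)^{\alpha/n}$. The same bound holds for $\omega_X$ by interpolation, so $p_X=q_X=n$. By Lemma \ref{lem:boyd}, a homeomorphism preserving $W^1X$ is locally quasiconformal. The converse follows from (i), applied on relatively compact subdomains. This is (v).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orlicz-n}]
Sufficiency follows from Lemmas \ref{lem:orlicz} and \ref{lem:red}. Conversely, let $X=L^A$ satisfy condition (i) of Theorem \ref{thm:n}, so that $\|R_2f\|_X\approx\|f\|_X$. Given $0<m^2\leq m'\leq m\leq1$, set
$$r=m'/m,\qquad U=(r-m/2,r),\qquad F=\{s^2:s\in U\}.$$
Then $U\subset(r/2,r)$, $|F|\approx m'$ and $R_2\chi_F\approx r^{1/n}\chi_U$. Hence
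\begin{equation}\label{fundcomp}
\Lambda_X(m')^n/m'\approx\Lambda_X(m)^n/m.
\end{equation}
By iteration, \eqref{fundcomp} holds for $m^{2n+3}\leq m'\leq m\leq1$.

The inclusions $L^{n+1}\subset Z_\alpha\subset X$ and \eqref{fund} show that $A(t)\lesssim t^{n+1}$ for large $t$. By convexity, $A(t)\gtrsim t$ for large $t$. Therefore $A(s)\leq A(t)\leq A(s)^{2n+3}$ if $s$ is large and $s\leq t\leq s^2$. With $m=1/A(s)$ and $m'=1/A(t)$, equation \eqref{fundcomp} becomes \eqref{Acond}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:extremal}]
We have $\log(e/t)\approx2^j$ on $I_j$, and $\int_{I_j}dt/t=2^j\log2$. Summing geometric series in \eqref{grand}, we find
$$\|f\|_{L^{n)}}\approx\sup_j2^{-j/n}a_j(f),\qquad\|f\|_{L^{(n}}\approx\sum_j2^{j(1-1/n)}a_j(f).$$
Both spaces thus satisfy condition (iii) of Theorem \ref{thm:n}. Let $X$ be any space satisfying the conditions of that theorem, and let $\E$ be given by \eqref{E} with $\gamma=2$.

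The function $f_0(s)=s^{-1/n}$ has $a_j(f_0)=(2^j\log2)^{1/n}$. Hence $L^{n,\infty}\subset L^{n)}$. If $L^{n,\infty}\subset X$, then $\{2^{j/n}\}\in\E$, and therefore $L^{n)}\subset X$.

H\"older's inequality gives $\int_{I_j}f^*(s)s^{1/n-1}ds\leq2^{j(1-1/n)}a_j(f)$, whence $L^{(n}\subset L^{n,1}$. Assume that $X\subset L^{n,1}$. Let $f\in X$ and $c=a(f)$. The function
$$h(s)=\sum_jc_j\max\{t_j^{-1/n},(2^js)^{-1/n}\}\chi_{I_j}(s)$$
is adapted to $c$. By Lemma \ref{lem:flat}, $h\in X\subset L^{n,1}$. By the Hardy-Littlewood inequality,
$$\sum_j2^{j(1-1/n)}c_j\lesssim\int_0^1h(s)s^{1/n-1}ds\leq\int_0^1h^*(s)s^{1/n-1}ds<\infty.$$
Thus $f\in L^{(n}$.
\end{proof}

\subsection{The case $q\neq n$}

\begin{proof}[Proof of Theorem \ref{thm:q}]
Let $\vp$ be $q$-quasiconformal. By \eqref{qqc} and \eqref{area}, inequality \eqref{S} holds for $L^q$. If $q<n$, then \eqref{oneside} gives $|D\vp|\lesssim|D\vp|^q\lesssim|J_\vp|$, so \eqref{S} holds for $L^1$. If $q>n$, then $|D\vp|$ is bounded, and it vanishes a.e.\ on the preimage of any Borel null set, by \eqref{area}. So \eqref{S} holds for $L^\infty$. The sufficiency of \eqref{intq} follows by interpolation and Lemma \ref{lem:red}.

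Conversely, assume that every $q$-quasiconformal mapping preserves $W^1X$. Then Lemma \ref{lem:maj} applies, thanks to Lemma \ref{lem:P}.

Let $q>n$. Condition \eqref{maj} holds if $h$ is any finite constant between $0$ and $\|g\|_{L^q}$. Hence $X\subset L^q$. By \eqref{K1} and Lemma \ref{lem:maj}, every operator bounded on $L^q$ and on $L^\infty$ is bounded on $X$.

Let $q<n$. Condition \eqref{maj} holds if $h\in L^q$ and $g$ is the constant $\|h\|_{L^q}$. Hence $L^q\subset X$, which settles the case $q=1$. For $q>1$, we separate the two terms of \eqref{K2} by a splitting of the kind used in \cite{CN, Ca, CSZ}. Let $T$ be bounded on $L^1$ and on $L^q$, let $g\in X$ and $h=Tg$. After multiplying $T$ by a constant, we may assume that $C=1$ in \eqref{K2}. Set
$$U=\Big\{s\in(0,1):\int_0^sh^*\leq\int_0^sg^*\Big\},\qquad h_1=h^*\chi_U,\qquad h_2=h^*-h_1.$$
Fix $t\in(0,1)$. If $s\in U$ and $s\geq t$, then $h^*(s)\leq\frac1s\int_0^sg^*\leq\frac1t\int_0^tg^*$. Therefore
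$$\int_0^th_1^*\leq\int_{U\cap(0,t)}h^*+t\,\|h_1\|_{L^\infty(t,1)}\leq2\int_0^tg^*,$$
and $\|h_1\|_X\leq2\|g\|_X$ by \eqref{hlp}. If $s\notin U$, then \eqref{K2} forces $\int_s^1(h^*)^q\leq\int_s^1(g^*)^q$. Letting $s$ decrease to the infimum of $(t,1)\setminus U$, when this set is not empty, we get
$$\int_t^1(h_2^*)^q\leq\int_t^1h_2^q\leq\int_t^1(g^*)^q.$$
By Lemma \ref{lem:maj}, $\|h_2\|_X\lesssim\|g\|_X$. Thus $T$ is bounded on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The two conditions are sufficient by Theorem \ref{thm:q} and Lemma \ref{lem:boyd}, and \eqref{intq} is necessary by Theorem \ref{thm:q}. Assume that \eqref{intq} holds and $q\notin[p_X,q_X]$. We must find a homeomorphism that preserves $W^1X$ and is not locally $q$-quasiconformal.

Interpolation gives $\omega_X(t)\lesssim t^{1/q}$, for $t\leq1$ if $q<n$ and for $t\geq1$ if $q>n$. Hence $q_X<q$ in the first case, and $q<p_X$ in the second. Accordingly, choose $r$ and $p$ with
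$$q_X<p<r<q<n\qquad\text{or}\qquad n<q<r<p<p_X.$$
Let $\vp$ be the $r$-quasiconformal mapping given by Lemma \ref{lem:map}, with $r$ in place of $q$, where $a_i\to\infty$ in the first case and $a_i\to0$ in the second. By \eqref{map1}, $|D\vp|^q/J_\vp\geq2^{-q}a_i^{q-r}$ in $H_i$, and $a_i^{q-r}\to\infty$. So $\vp$ is not locally $q$-quasiconformal.

Given $G$, let $G_k=\{x\in G:2^k\leq|J_\vp(x)|<2^{k+1}\}$ for $k\in\mathbb Z$. By \eqref{oneside}, the set $\mathcal K$ of those $k$ with $|G_k|>0$ is bounded below in the first case, and above in the second. In either case $\omega_X(2^{-k})\lesssim2^{-k/p}$ for $k\in\mathcal K$. On $G_k$ we have $|D\vp|\lesssim2^{k/r}$, and \eqref{area} gives
$$|\{x\in G_k:g(\vp(x))>\lambda\}|\leq2^{-k}|\{y\in G':g(y)>\lambda\}|.$$
By \eqref{dist},
$$\|S_\vp g\|_{X(G)}\lesssim\sum_{k\in\mathcal K}2^{k(\frac1r-\frac1p)}\,\|g\|_{X(G')}.$$
The series converges in both cases. By Lemma \ref{lem:red}, $\vp$ preserves $W^1X$.
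\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orlicz-q}]
Let $X=L^A$, and assume that every $q$-quasiconformal mapping preserves $W^1X$. Inequality \eqref{P}, with a single term in \eqref{arrow}, gives $\Lambda_X(m')^q/m'\lesssim\Lambda_X(m)^q/m$. Here $0<m'\leq m\leq1$ if $q<n$, and $0<m\leq m'\leq1$ if $q>n$. By \eqref{fund}, this is \eqref{Acondq}.

Conversely, assume \eqref{Acondq}. Let $\vp$ be $q$-quasiconformal, and let $\lambda$ be as in \eqref{oneside}. If $q<n$, then
$$A(t|D\vp|/\lambda)\leq c\,A(\max\{t,s_0\})\,(|D\vp|/\lambda)^q\lesssim\big(A(t)+A(s_0)\big)|J_\vp|.$$
If $q>n$, then, according to whether or not $t|D\vp|/\lambda\geq s_0$,
$$A(t|D\vp|/\lambda)\leq c\,A(t)\,(|D\vp|/\lambda)^q+A(s_0)\lesssim A(t)|J_\vp|+A(s_0).$$
Since $J_\vp\in L^1(G)$ by \eqref{area}, condition \eqref{pointwise} holds in both cases. Lemma \ref{lem:red} completes the proof.
\end{proof}

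\end{document}
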